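\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Weak-2-local triple derivations on JB$^*$-triples}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{2-local triple derivations; weak-2-local triple derivations; real and complex JB$^*$-triples; JB-algebras; 2-local hermitian operators}

\subjclass[2020]{47B47, 17C65, 46L70, 46L57, 46B04}

\begin{abstract}
We prove that every weak-2-local triple derivation on a complex JB$^*$-triple is a (linear) triple derivation. In particular, this solves the problem on 2-local triple derivations on JBW$^*$-triples of type I posed by Hamhalter, Kudaybergenov, Peralta and Russo. On real JB$^*$-triples we show that weak-2-local triple derivations are linear and continuous, and that 2-local triple derivations are triple derivations. It also follows that every weak-2-local derivation on a JB-algebra or a JB$^*$-algebra is a derivation. Finally, we establish that every 2-local skew-hermitian operator on an arbitrary real or complex Banach space is linear and skew-hermitian.
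\end{abstract}

\maketitle

\section{Introduction}

Since the work of Kadison \cite{Kad}, Larson and Sourour \cite{LarSou} and \v{S}emrl \cite{Sem}, much effort has gone into deciding whether a derivation can be recognized by looking at only one or two points at a time. We first fix the terminology. Let $\mathcal{S}$ be a set of linear operators on a real or complex Banach space $X$. A map $\Delta:X\to X$, on which neither linearity nor continuity is imposed, is a \emph{2-local $\mathcal{S}$ map} if any two points $a,b\in X$ admit some $T\in\mathcal{S}$ with $\Delta(a)=T(a)$ and $\Delta(b)=T(b)$. Following \cite{NiPe,CaPe}, we call $\Delta$ a \emph{weak-2-local $\mathcal{S}$ map} if, given $a,b\in X$ and $\phi\in X^*$, some $T\in\mathcal{S}$ satisfies
$$\phi\Delta(a)=\phi T(a)\quad\hbox{and}\quad\phi\Delta(b)=\phi T(b).$$
\emph{Local} and \emph{weak-local} $\mathcal{S}$ maps are the linear maps which satisfy the respective conditions at single points.\smallskip

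This note is concerned with the case in which $\mathcal{S}$ consists of the \emph{triple derivations} on a JB$^*$-triple, that is, the linear maps $\delta$ such that
$$\delta\{a,b,c\}=\{\delta(a),b,c\}+\{a,\delta(b),c\}+\{a,b,\delta(c)\}.$$
The results closest to ours are these:

\begin{itemize}
\item M. Mackey \cite{Mack} showed that continuous local triple derivations on a JBW$^*$-triple are triple derivations. The same holds for all local triple derivations \cite{BFP}, and all weak-local triple derivations \cite{BCP}, on a complex JB$^*$-triple. Here linearity is part of the hypothesis;

\item On a von Neumann algebra, 2-local derivations are derivations \cite{AyuKud}, and 2-local triple derivations are triple derivations \cite{KOPR};

\item J. Hamhalter, K. Kudaybergenov, A.M. Peralta and B. Russo \cite{HKPR} extended the last result to right ideals $pM$ of von Neumann algebras and to continuous JBW$^*$-triples. Their proof goes through a Jordan version of Dorofeev's boundedness theorem and the Mackey--Gleason theorem;

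\item J.C. Cabello and A.M. Peralta \cite{CaPe} proved that weak-2-local symmetric maps between C$^*$-algebras are linear, and deduced that weak-2-local $^*$-derivations on C$^*$-algebras are $^*$-derivations;

\item Very recently, Y. Tian and J. Xu \cite{TianXu} proved that every weak-2-local derivation on a C$^*$-algebra is a derivation. W. Huang, J. Li and S. Li \cite{HLL} obtained the 2-local statement for C$^*$-algebras and for group algebras. Both papers deal with derivations of the associative product.
\end{itemize}

Every JBW$^*$-triple is the direct sum of a continuous part and a part of type I. The latter was left open in \cite{HKPR}.

\begin{problem}\label{p type I}{\rm \cite[Problem 4.9(a)]{HKPR}}
Is every 2-local triple derivation on a JBW$^*$-triple of type I a triple derivation?
\end{problem}

The methods of \cite{KOPR,HKPR} depend on an abundance of tripotents, whereas a JB$^*$-triple may have no nonzero tripotent at all. So the general form of the question calls for a different approach.

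\begin{problem}\label{p general}
Is every 2-local triple derivation on a real or complex JB$^*$-triple a triple derivation? What can be said of weak-2-local triple derivations?
\end{problem}

We solve both problems. The main result (Theorem \ref{t main}) is a linearity criterion which involves only the increments $\Delta(a)-\Delta(b)$. It implies that every weak-2-local triple derivation on a complex JB$^*$-triple is a triple derivation (Corollary \ref{c complex}). On real JB$^*$-triples, weak-2-local triple derivations are linear and continuous (Corollary \ref{c linear}) but need not be triple derivations (Remark \ref{r example}), while 2-local triple derivations always are (Corollary \ref{c real}). The criterion also shows that weak-2-local derivations on JB-algebras and JB$^*$-algebras are derivations (Corollary \ref{c Jordan}), which extends the theorem of Tian and Xu to the Jordan setting.\smallskip

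As in \cite{CaPe}, we test the map against scalar functionals. There, the product is forgotten, and the proof can be read as only keeping track of the increments which a scalar functional is forced to ignore. This is done for three linearly dependent real functionals, and additivity follows by comparing them. Lemma \ref{l three} covers both that argument and ours. In \cite{CaPe} the three functionals come from a single symmetric functional through multiplication by complex scalars. For triple derivations we take them from three elements $y$, $m$ and $y+m$ of finite rank in the bidual, where $m$ is adapted to the increment under study. Two further ingredients have known antecedents. The use of a trace pairing for which derivations are skew goes back to \cite{Sem} (see also \cite[\S 2]{HKPR}). The passage between the bidual and the triple itself is a form of Kadison's transitivity theorem (compare \cite{BFMP}); that theorem is also the main tool of \cite{TianXu} for weak-2-local derivations.\smallskip

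In Section \ref{s hermitian} we discard the algebraic structure altogether. Triple derivations are skew-hermitian operators, and Theorem \ref{t hermitian} shows that 2-local skew-hermitian operators are linear on \emph{every} real or complex Banach space. This gives a second, independent solution of Problem \ref{p type I}.

\subsection{Notation and background}

We write $B(X)$ for the space of bounded linear operators on a Banach space $X$. For $u\in X$ we set $J(u)=\{\phi\in X^*:\|\phi\|\leq 1,\ \phi(u)=\|u\|\}$. An operator $T\in B(X)$ is \emph{skew-hermitian} if $\re\phi T(u)=0$ for all $u\in X$ and $\phi\in J(u)$. This happens if and only if $\exp(tT)$ is an isometry for all $t\in\R$ \cite[Theorem 1.4]{Ros}. The skew-hermitian operators form a real linear space $\mathcal{A}(X)$. If $X$ is complex, $T$ is \emph{hermitian} when $iT\in\mathcal{A}(X)$.\smallskip

For the general theory of JB$^*$-triples we refer to \cite{Chu}. If $F$ is a (complex) JB$^*$-triple and $L(a,b)x=\{a,b,x\}$, then $L(a,a)$ is hermitian for every $a\in F$. A linear bijection of $F$ is an isometry if and only if it preserves the triple product \cite[Proposition 5.5]{Kaup}. A tripotent $e$ has Peirce spaces $F_k(e)=\ker(L(e,e)-\frac k2)$ and Peirce projections $P_k(e)$, for $k=0,1,2$. They satisfy
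$$\{F_j(e),F_k(e),F_l(e)\}\subseteq F_{j-k+l}(e),\qquad \{F_2(e),F_0(e),F\}=\{0\}.$$
A nonzero tripotent $e$ is \emph{minimal} if $F_2(e)=\C e$. We write $a\perp b$ when $L(a,b)=0$. This relation is symmetric, and for a tripotent $e$ the condition $a\perp e$ means $a\in F_0(e)$.\smallskip

A \emph{conjugation} on $F$ is a conjugate-linear isometry $\tau$ with $\tau^2=\mathrm{id}$. It preserves the triple product. The \emph{real JB$^*$-triples}, that is, the closed real subtriples of JB$^*$-triples, are precisely the fixed point spaces $F^\tau$ of conjugations \cite[Proposition 2.2]{IKR}. In particular, every complex JB$^*$-triple is of this form when regarded as a real space. A triple derivation on $F^\tau$ extends by complex linearity to a triple derivation on $F$ commuting with $\tau$. Triple derivations on $F$ are continuous \cite{BarFri} and generate groups of triple automorphisms. Hence triple derivations are skew-hermitian, in both the real and the complex case.\smallskip

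The bidual $W=F^{**}$ is a JBW$^*$-triple with separately weak$^*$ continuous product \cite{Din,BarTim}. Triple derivations and conjugations on $F$ extend to weak$^*$ continuous maps of the same kind on $W$, which we denote by the same letters. For $Y\subseteq W$, the symbol $Y^\perp$ stands for the subspace of all elements of $W$ orthogonal to every element of $Y$. We shall use the following results of Friedman and Russo \cite{FR85,FR86}.

\begin{enumerate}[{\rm (F1)}]
\item The extreme points of the unit ball of $F^*$ are the functionals $\phi_e$ defined by $P_2(e)x=\phi_e(x)e$, where $e$ runs over the minimal tripotents of $W$. By the Krein--Milman theorem they separate the points of $F$.
\item $\phi_e(v)=\overline{\phi_v(e)}$ for all minimal tripotents $e,v\in W$.
\item $W$ is the orthogonal direct sum of two weak$^*$ closed ideals. One of them is the weak$^*$ closed linear span of the minimal tripotents, and it is an $\ell_\infty$-sum of Cartan factors.
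\end{enumerate}

Let $\Sigma$ be the linear span of the minimal tripotents of $W$. A Cartan factor of type 4, 5 or 6 is reflexive and has rank at most three, so such a summand of $W$ lies in $\Sigma$. The remaining Cartan factors are the spaces $B(H,K)$ and $\{x\in B(H): jx^*j=\pm x\}$, where $j$ is a conjugation on the Hilbert space $H$. In these summands the elements of $\Sigma$ are the operators of finite rank. By the spectral theorem in each factor, every $y\in\Sigma$ can be written as a finite sum
\begin{equation}\label{eq spectral}
y=\sum_k\lambda_ke_k,
\end{equation}
with $\lambda_k>0$ and mutually orthogonal minimal tripotents $e_k$. An element orthogonal to $y$ is orthogonal to each $e_k$.\smallskip

For $x\in W$ and any linear combination $y=\sum_k\mu_kv_k$ of minimal tripotents, put
$$\langle x,y\rangle=\sum_k\overline{\mu_k}\,\phi_{v_k}(x).$$
This does not depend on the way $y$ is written. Indeed, if $y=0$, the functional on the right vanishes at every minimal tripotent by (F2), and hence on $W$ by (F3). We obtain a sesquilinear pairing on $W\times\Sigma$. A conjugation $\tau$ permutes the minimal tripotents and satisfies $P_2(\tau e)\tau=\tau P_2(e)$. Therefore
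\begin{equation}\label{eq tau}
\tau(\Sigma)=\Sigma\quad\hbox{and}\quad\langle\tau x,\tau y\rangle=\overline{\langle x,y\rangle}\qquad(x\in W,\ y\in\Sigma).
\end{equation}

\section{Weak-2-local triple derivations}

We first collect three elementary facts valid in any Banach space.

\begin{lemma}\label{l basic}
Let $X$ be a real or complex Banach space, let $\mathcal{S}$ be a real linear subspace of $B(X)$, and let $\Delta:X\to X$ be a map.
\begin{enumerate}[$(a)$]
\item If $\Delta$ is a weak-2-local $\mathcal{S}$ map, then $\Delta(\lambda a)=\lambda\Delta(a)$ for all $a\in X$ and all scalars $\lambda$;
\item If $\Delta$ is a weak-2-local $\mathcal{S}$ map, then $\Delta(a)-\Delta(b)$ lies in the norm closure of $\{T(a-b):T\in\mathcal{S}\}$ for all $a,b\in X$;
\item If $\Delta$ is linear and $\Delta(a)$ lies in the norm closure of $\{T(a):T\in\mathcal{A}(X)\}$ for all $a\in X$, then $\Delta\in\mathcal{A}(X)$.
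\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ As in \cite[Lemma 2.1]{CaPe}, the hypothesis applied to $a$ and $\lambda a$ shows that every $\phi\in X^*$ annihilates $\Delta(\lambda a)-\lambda\Delta(a)$.\smallskip

$(b)$ If $\re\phi$ vanishes on the real subspace $\{T(a-b):T\in\mathcal{S}\}$, then it vanishes at $\Delta(a)-\Delta(b)$. Now apply the Hahn--Banach theorem.\smallskip

$(c)$ We have $\re\phi\Delta(a)=0$ for all $\phi\in J(a)$, so only continuity has to be checked. We use the standard argument for dissipative operators \cite{LuPh}. Note that $\|a+t\Delta(a)\|\geq\|a\|$ for all $a\in X$ and $t\in\R$. Suppose that $a_n\to0$ and $\Delta(a_n)\to z$. Taking $a=z-t^{-1}a_n$ and letting $n\to\infty$, we get $|t|\,\|\Delta(z)\|\geq\|z\|$ for all $t\neq0$. Thus $z=0$, and the closed graph theorem applies.
\end{proof}

A function $f$ on a vector space $X$ will be called \emph{$V$-invariant}, for a subspace $V\subseteq X$, if $f(x+v)=f(x)$ for all $x\in X$ and $v\in V$.

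\begin{lemma}\label{l three}
Let $V_1,V_2,V_3$ be subspaces of a real vector space $X$, and let $f,g:X\to\C$. Suppose that $f$ is $V_1$-invariant, $g$ is $V_2$-invariant and $f+g$ is $V_3$-invariant. Then
$$f(x+h+k)-f(x+h)-f(x+k)+f(x)=0$$
for all $x\in X$, $h\in V_1+V_2$ and $k\in V_1+V_3$.
\end{lemma}

\begin{proof}
The left-hand side is unchanged when elements of $V_1$ are added to $h$ or $k$. We may thus assume that $h\in V_2$ and $k\in V_3$. The same expression formed with $g$, or with $f+g$, in place of $f$ is then zero. Subtracting gives the result.
\end{proof}

\begin{remark}\label{r CaPe}
Lemma \ref{l three} also gives a proof of \cite[Theorem 2.5]{CaPe}. Let $\Delta:A\to B$ be a weak-2-local symmetric map between C$^*$-algebras, and let $\phi\in B^*$ be symmetric. The lemma applies to $f=\re\phi\Delta$ and $g=\im\phi\Delta$, with $V_1=iA_{sa}$, $V_2=A_{sa}$ and $V_3=(1-i)A_{sa}$. Since $V_1+V_2=V_1+V_3=A$ and $f(0)=0$, the function $f$ is additive.
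\end{remark}

The next two lemmas provide a substitute for these three subspaces. From now until the end of the proof of Theorem \ref{t main}, $F$ is a JB$^*$-triple with a conjugation $\tau$, and $W$ and $\Sigma$ are as above. We denote by $\mathcal{D}_\tau$ the \emph{complex} linear span of the triple derivations on $F$ which commute with $\tau$.

\begin{lemma}\label{l pairing}
Let $\delta\in\mathcal{D}_\tau$ and $y\in\Sigma$. Then:
\begin{enumerate}[$(a)$]
\item $\langle\delta(x),y\rangle=0$ for every $x\in W$ with $x\perp y$;
\item $\langle\delta(y),\tau y\rangle=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both statements are linear in $\delta$, so we may assume that $\delta$ is a triple derivation commuting with $\tau$.\smallskip

$(a)$ By \eqref{eq spectral}, it suffices to treat the case in which $y=e$ is a minimal tripotent and $x\in W_0(e)$. Applying $\delta$ to $\{e,e,x\}=0$ gives
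$$\{\delta(e),e,x\}+\{e,\delta(e),x\}+\{e,e,\delta(x)\}=0.$$
The first term is zero because $x\perp e$. By the Peirce rules, the second belongs to $W_1(e)+W_0(e)$. Applying $P_2(e)$, we get $P_2(e)\delta(x)=0$, that is, $\phi_e\delta(x)=0$.\smallskip

$(b)$ For a minimal tripotent $e$ we have $\delta(e)=2\{e,e,\delta(e)\}+\{e,\delta(e),e\}$. Hence $\phi_e\delta(e)=2\phi_e\delta(e)+\overline{\phi_e\delta(e)}$, so $\phi_e\delta(e)\in i\R$. If $z=\sum_k\lambda_ke_k\in\Sigma$ is written as in \eqref{eq spectral}, then $(a)$ gives
$$\langle\delta(z),z\rangle=\sum_k\lambda_k^2\,\phi_{e_k}\delta(e_k)\in i\R.$$
By polarization, $\langle\delta(z),w\rangle=-\overline{\langle\delta(w),z\rangle}$ for all $z,w\in\Sigma$. Together with \eqref{eq tau}, this yields
$$\langle\delta(y),\tau y\rangle=-\overline{\langle\delta(\tau y),y\rangle}=-\overline{\langle\tau\delta(y),\tau(\tau y)\rangle}=-\langle\delta(y),\tau y\rangle.\qedhere$$
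\end{proof}

\begin{lemma}\label{l lifting}
For every finite set $Y\subseteq\Sigma$ we have
$$W=\Sigma+Y^\perp=F+Y^\perp.$$
\end{lemma}

\begin{proof}
We construct a weak$^*$ continuous projection $P$ on $W$ such that $\ker P\subseteq Y^\perp$ and $R=P(W)$ is a reflexive subspace of $\Sigma$. The set $Y$ lies in the sum of finitely many of the Cartan factors in (F3), and we let $P$ vanish on the complementary ideal. Since distinct summands are orthogonal, it remains to define $P$ on each of these factors $C$. Let $Y_C$ be the set of components in $C$ of the elements of $Y$.\smallskip

If $C$ is of type 4, 5 or 6, let $P$ be the identity on $C$. Otherwise $C\subseteq B(H,K)$, and $Y_C$ consists of finite rank operators. Choose finite rank orthogonal projections $p$ on $H$ and $q$ on $K$ with $y=qyp$ for all $y\in Y_C$. When $C=\{x\in B(H):jx^*j=\pm x\}$, choose them so that $q=p=jpj$. In all cases,
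$$P(x)=x-(1-q)x(1-p)=qx+(1-q)xp$$
defines a weak$^*$ continuous projection of $C$ into itself, and its kernel is orthogonal to $Y_C$. Every operator in $P(C)$ has rank at most $\operatorname{rank}p+\operatorname{rank}q$. Thus $P(C)\subseteq\Sigma$, and the operator norm is equivalent to the Hilbert--Schmidt norm on $P(C)$. In particular, $P(C)$ is reflexive. This completes the construction and proves that $W=\Sigma+Y^\perp$.\smallskip

As $R$ is reflexive, its weak topology agrees on bounded sets with the weak$^*$ topology of $W$. By Goldstine's theorem, the weak closure of the image under $P$ of the unit ball of $F$ contains the unit ball of $R$. That image is convex, so its weak and norm closures coincide. The successive approximation argument from the proof of the open mapping theorem now gives $P(F)=R$. Hence $W=F+\ker P\subseteq F+Y^\perp$.
\end{proof}

We come to the main theorem. Notice that it assumes no homogeneity.

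\begin{theorem}\label{t main}
Let $F$ be a JB$^*$-triple with a conjugation $\tau$. Let either $X=F$ and $\K=\C$, or $X=F^\tau$ and $\K=\R$. Suppose that $\Delta:X\to F$ satisfies $\Delta(0)=0$ and
\begin{equation}\label{eq hyp}
\Delta(a)-\Delta(b)\in\overline{\{\delta(a-b):\delta\in\mathcal{D}_\tau\}}\qquad(a,b\in X).
\end{equation}
Then $\Delta$ is $\K$-linear.
\end{theorem}

\begin{proof}
Put $\Sigma_X=\Sigma$ if $X=F$, and $\Sigma_X=\{y\in\Sigma:\tau y=y\}$ if $X=F^\tau$. For $y\in\Sigma_X$, define $f_y:X\to\C$ and a $\K$-linear subspace $V_y\subseteq X$ by
$$f_y(x)=\langle\Delta(x),\tau y\rangle,\qquad V_y=\{v\in X:\langle\delta(v),\tau y\rangle=0\hbox{ for all }\delta\in\mathcal{D}_\tau\}.$$
The assignment $y\mapsto f_y$ is $\K$-linear, and $f_y(0)=0$. By \eqref{eq hyp}, $f_y$ is $V_y$-invariant. Lemma \ref{l pairing} shows that, for $v\in X$,
\begin{equation}\label{eq member}
v\perp\tau y\quad\hbox{or}\quad v-y\perp\tau y\qquad\Longrightarrow\qquad v\in V_y.
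\end{equation}
The complex linear span of $\Sigma_X$ is $\Sigma$. By (F1), the functionals $\langle\,\cdot\,,\tau y\rangle$ with $y\in\Sigma_X$ therefore separate the points of $F$. So it is enough to prove that each $f_y$ is $\K$-linear.\smallskip

Fix $y\in\Sigma_X$ and $h\in X$. We claim that there are $m\in\Sigma_X$ and $a,b\in X$ such that
\begin{equation}\label{eq choice}
h-m\in\{y,\tau y\}^\perp\quad\hbox{and}\quad a-m,\ b-y\in\{y,\tau y,m,\tau m\}^\perp.
\end{equation}
If $X=F$, the first equality of Lemma \ref{l lifting} gives $m$, and the second then gives $a$ and $b$. If $X=F^\tau$, we proceed in the same way, but replace each element $z$ provided by the lemma with $\frac12(z+\tau z)$ as soon as it is chosen. The relations in \eqref{eq choice} persist, because $\tau$ leaves both orthogonal complements invariant and fixes the elements $h$, $m$ and $y$ being decomposed.\smallskip

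From \eqref{eq member} and \eqref{eq choice} we obtain
\begin{equation}\label{eq subspaces}
h-a\in V_y,\qquad b\in V_y,\qquad a\in V_m,\qquad ta+b\in V_{y+tm}\quad(t\in\K).
\end{equation}
Consequently,
$$h=(h-a)+a\in V_y+V_m\quad\hbox{and}\quad h=(h-a-b)+(a+b)\in V_y+V_{y+m}.$$
Since $f_y+f_m=f_{y+m}$, Lemma \ref{l three} applies with $f=f_y$, $g=f_m$ and $k=h$. It gives
\begin{equation}\label{eq Jensen}
f_y(x+2h)-2f_y(x+h)+f_y(x)=0\qquad(x\in X).
\end{equation}
The auxiliary elements $m,a,b$ do not appear in \eqref{eq Jensen}, which thus holds for all $x,h\in X$. Taking $x=0$, we get $f_y(2h)=2f_y(h)$. Taking $x=c$ and $h=\frac12(d-c)$, for arbitrary $c,d\in X$, we get
$$f_y(c)+f_y(d)=2f_y\Big(\frac{c+d}{2}\Big)=f_y(c+d).$$
Hence $f_y$ is additive.\smallskip

Finally, let $h,m,a,b$ be as in \eqref{eq subspaces}. For every $t\in\K$,
$$0=f_{y+tm}(ta+b)=f_y(ta+b)+tf_m(ta+b)=f_y(th)+tf_m(b).$$
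Comparing with the case $t=1$, we conclude that $f_y(th)=tf_y(h)$.
\end{proof}

\begin{corollary}\label{c linear}
Every weak-2-local triple derivation on a real or complex JB$^*$-triple is linear, continuous and skew-hermitian.
\end{corollary}

\begin{proof}
Let $\Delta$ be such a map on $E$, and write the real space underlying $E$ as $F^\tau$. Every triple derivation on $E$ extends to an element of $\mathcal{D}_\tau$. By Lemma \ref{l basic}$(a)$ and $(b)$, Theorem \ref{t main} applies with $X=F^\tau$, and so $\Delta$ is real linear. If $E$ is complex, Lemma \ref{l basic}$(a)$ shows that $\Delta$ is complex linear. The remaining assertions follow from Lemma \ref{l basic}$(b)$ and $(c)$.
\end{proof}

This settles Problem \ref{p type I}, and also Problem \ref{p general} for complex scalars.

\begin{corollary}\label{c complex}
Every weak-2-local triple derivation on a complex JB$^*$-triple is a triple derivation. In particular, this holds for 2-local triple derivations on JBW$^*$-triples and on C$^*$-algebras.
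\end{corollary}

\begin{proof}
Let $\Delta$ be a weak-2-local triple derivation. By Corollary \ref{c linear}, $\exp(t\Delta)$ is a surjective complex linear isometry for every $t\in\R$, and hence it preserves the triple product. Differentiation at $t=0$ finishes the proof. (Once linearity is known, one may also quote \cite{BCP}.)
\end{proof}

Real scalars behave differently. A similar phenomenon is known for local triple derivations \cite{BFP,FMP}.

\begin{remark}\label{r example}
Corollary \ref{c complex} fails for real JB$^*$-triples. Let $E$ be the Hilbert space $\C^2$, regarded as a real JB$^*$-triple with product $\{x,y,z\}=\frac12((x|y)z+(z|y)x)$. Define $\Delta(z_1,z_2)=(\overline{z_2},-\overline{z_1})$. Then $(\Delta(z)|z)=0$ for all $z$. Every real functional on $E$ has the form $\phi=\re(\,\cdot\,|w)$. Choose a skew-adjoint complex matrix $\delta$ with $\delta(w)=\Delta(w)$. It is a triple derivation, and
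$$\phi\Delta=-\re(\,\cdot\,|\Delta(w))=-\re(\,\cdot\,|\delta(w))=\phi\delta.$$
Thus $\Delta$ is a weak-2-local triple derivation. However, for a unit vector $z$ we have $\Delta\{z,z,iz\}=-i\Delta(z)\neq0$, while
$$\{\Delta(z),z,iz\}+\{z,\Delta(z),iz\}+\{z,z,\Delta(iz)\}=\tfrac i2\Delta(z)+0-\tfrac i2\Delta(z)=0.$$
\end{remark}

No such example exists among 2-local maps. The proof uses a spectral argument of the kind introduced by Arveson \cite{Arv}.

\begin{corollary}\label{c real}
Every 2-local triple derivation on a real JB$^*$-triple is a triple derivation.
\end{corollary}

\begin{proof}
Let $\Delta$ be a 2-local triple derivation on $E=F^\tau$. It is linear and continuous by Corollary \ref{c linear}. We extend all operators on $E$ to $F$ by complex linearity. Fix $a\in E$ and a triple derivation $\delta_0$ on $E$ with $\delta_0(a)=\Delta(a)$. Put $T=\Delta-\delta_0$ and $L=L(a,a)$. For each $b\in E$ there is a triple derivation $\delta_b$ on $E$ with $\delta_b(a)=0$ and $\delta_b(b)=T(b)$. Since $\delta_b(a)=0$, the operator $\delta_b$ commutes with $L$. We claim that $T$ also commutes with $L$.\smallskip

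The operators $e^{isL}$, $s\in\R$, are isometries of $F$. Hence
$$f(L)=\frac{1}{2\pi}\int_\R\widehat f(s)\,e^{isL}\,ds\qquad(f\in C_c^\infty(\R))$$
defines a multiplicative functional calculus. Since $\tau e^{isL}\tau=e^{-isL}$, the operator $f(L)$ leaves $E$ invariant when $f$ is real valued. Let $f,g\in C_c^\infty(\R)$ be real valued, with disjoint supports. For $x\in E$ and $b=f(L)x$ we have
$$g(L)Tf(L)x=g(L)\delta_bf(L)x=\delta_b\,g(L)f(L)x=0.$$
By linearity, $g(L)Tf(L)=0$ whenever $f,g\in C_c^\infty(\R)$ have disjoint supports.\smallskip

Take $\omega\in B(F)^*$ and consider the bounded smooth function $k(s,t)=\omega(e^{isL}Te^{itL})$. Its Fourier transform is a multiple of the tempered distribution
$$U(\Phi)=\frac1{4\pi^2}\iint\widehat\Phi(s,t)\,k(s,t)\,ds\,dt,$$
which has some finite order $n$. Since $U(g\otimes f)=\omega(g(L)Tf(L))$, the support of $U$ lies in the diagonal $\{(\lambda,\mu)\in\R^2:\lambda=\mu\}$. It follows that $(\lambda-\mu)^{n+1}U=0$ \cite[Theorem 2.3.3]{Hor}, that is, $(\partial_s-\partial_t)^{n+1}k=0$. Thus $s\mapsto k(s,-s)$ is a bounded polynomial, and so it is constant. Its derivative at $0$ is $i\omega(LT-TL)$. As $\omega$ was arbitrary, the claim follows.\smallskip

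Now consider the real trilinear map on $E$ given by
$$\Gamma(a,b,c)=\Delta\{a,b,c\}-\{\Delta(a),b,c\}-\{a,\Delta(b),c\}-\{a,b,\Delta(c)\}.$$
It does not change when $\Delta$ is replaced with $T$. Since $T(a)=0$, the claim gives $\Gamma(a,a,c)=TLc-LTc=0$. This holds for all $a,c\in E$, so $\Gamma$ is antisymmetric in its first two variables. It is also symmetric in the outer variables. Therefore
\begin{align*}
\Gamma(a,b,c)&=-\Gamma(b,a,c)=-\Gamma(c,a,b)=\Gamma(a,c,b)\\
&=\Gamma(b,c,a)=-\Gamma(c,b,a)=-\Gamma(a,b,c),
\end{align*}
and $\Gamma=0$.
\end{proof}

So far we have only used the case $X=F^\tau$ of Theorem \ref{t main}. The case $X=F$ allows us to treat Jordan derivations which need not respect the involution.

\begin{corollary}\label{c Jordan}
Every weak-2-local derivation on a JB-algebra or on a JB$^*$-algebra is a derivation.
\end{corollary}

\begin{proof}
We first recall why a skew-hermitian operator $T$ on a JB-algebra $B$ is a derivation. By \cite{IsRo}, every surjective linear isometry of a unital JB-algebra is an automorphism followed by multiplication by a central symmetry. Apply this to $\exp(tT^{**})$ on $B^{**}$. For small $t$, the central symmetry $\exp(tT^{**})(1)$ is at distance less than $2$ from $1$, and so equals $1$. Thus $\exp(tT^{**})$ is an automorphism for small $t$, and $T$ is a derivation.\smallskip

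Every JB-algebra $B$ is the self-adjoint part of a JB$^*$-algebra \cite{Wri}. It is therefore a real JB$^*$-triple, and its derivations are triple derivations. By Corollary \ref{c linear} and the preceding paragraph, every weak-2-local derivation on $B$ is a derivation.\smallskip

Let now $\Delta$ be a weak-2-local derivation on a JB$^*$-algebra $A$, and let $\tau$ be the involution of $A$. Every linear map $D$ on $A$ can be written as $D=D_1+iD_2$, where
$$D_1=\tfrac12(D+\tau D\tau)\quad\hbox{and}\quad D_2=\tfrac1{2i}(D-\tau D\tau)$$
commute with $\tau$. If $D$ is a derivation, then $D_1$ and $D_2$ are $^*$-derivations, and hence triple derivations. In particular, $D\in\mathcal{D}_\tau$. By Lemma \ref{l basic} and Theorem \ref{t main} with $X=F=A$, the map $\Delta$ is complex linear, and we may write $\Delta=\Delta_1+i\Delta_2$ in the same way.\smallskip

Let $a\in A_{sa}$. By Lemma \ref{l basic}$(b)$, $\Delta(a)$ is a limit of elements $D(a)$ with $D$ a derivation on $A$. Taking real and imaginary parts, we see that $\Delta_j(a)$ is the limit of the corresponding elements $D_j(a)$, for $j=1,2$. By Lemma \ref{l basic}$(c)$, the restriction of $\Delta_j$ to $A_{sa}$ is skew-hermitian, and hence a derivation. Thus $\Delta_1$, $\Delta_2$ and $\Delta$ are derivations on $A$.
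\end{proof}

Jordan derivations on a C$^*$-algebra are derivations \cite{John}. Corollary \ref{c Jordan} therefore contains \cite[Theorem A]{TianXu} as its associative case.

\section{2-local hermitian operators}\label{s hermitian}

In \cite{CaPe} linearity is proved for a class of maps, much larger than that of $^*$-derivations, which is defined by a reality condition alone. For triple derivations the natural enlargement of this kind is the class of skew-hermitian operators, and it makes sense on any Banach space. We show that the 2-local result survives in this generality. In contrast, a map which agrees with a surjective isometry at every pair of points need not be affine \cite[\S 2]{Mori}.\smallskip

The point is that the value of a skew-hermitian operator at one well chosen vector determines its composition with a suitable functional on a whole subspace. The closest precedent is \cite[Lemma 2.6]{HLL}, where spatial derivations are compared at a self-adjoint element having a unique maximizing state. The use of smooth points to linearize isometries goes back to Figiel \cite{Fig}.\smallskip

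Given a real subspace $M$ of a Banach space $X$, we say that $u\in X$ is \emph{smooth along $M$} if the functionals $\re\phi$, with $\phi\in J(u)$, all have the same restriction to $M$.

\begin{lemma}\label{l smooth}
Let $M$ be a finite dimensional real subspace of a Banach space $X$.
\begin{enumerate}[$(a)$]
\item For every $z\in X$ and $\varepsilon>0$ there is $m\in M$ such that $\|m\|<\varepsilon$ and $z+m$ is smooth along $M$;
\item If $u$ is smooth along $M$, and $S\in\mathcal{A}(X)$ satisfies $S(u)=0$, then $\re\phi S(x)=0$ for all $\phi\in J(u)$ and $x\in M$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ The convex function $m\mapsto\|z+m\|$ on $M$ is differentiable on a dense subset of $M$. Let $m$ be a point of differentiability. For each $\phi\in J(z+m)$, the restriction of $\re\phi$ to $M$ is a subgradient at $m$, so it equals the derivative.\smallskip

$(b)$ For $t\in\R$, the isometry $\exp(tS)$ fixes $u$, and hence $\phi\circ\exp(tS)\in J(u)$. It follows that $\re\phi(\exp(tS)x)=\re\phi(x)$ for all $t\in\R$. Differentiate at $t=0$.
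\end{proof}

\begin{theorem}\label{t hermitian}
Let $X$ be a real or complex Banach space. Every 2-local $\mathcal{A}(X)$ map $\Delta:X\to X$ is linear and belongs to $\mathcal{A}(X)$.
\end{theorem}

\begin{proof}
By Lemma \ref{l basic}, we only need to prove additivity. Fix $x,y\in X$ and $\varepsilon>0$. Let $M$ be the real linear span of $x$ and $y$, and put
$$z=\Delta(x+y)-\Delta(x)-\Delta(y).$$
By Lemma \ref{l smooth}$(a)$ there is $m\in M$ such that $\|m\|<\varepsilon$ and $u=z+m$ is smooth along $M$. Choose $\phi\in J(u)$, and $T_0\in\mathcal{A}(X)$ with $T_0(u)=\Delta(u)$.\smallskip

Given $w\in M$, there is $T_w\in\mathcal{A}(X)$ which agrees with $\Delta$ at $u$ and at $w$. Then $T_w-T_0$ is skew-hermitian and vanishes at $u$. Lemma \ref{l smooth}$(b)$ gives
$$\re\phi\Delta(w)=\re\phi T_w(w)=\re\phi T_0(w).$$
So $\re\phi\Delta$ is additive on $M$, and $\re\phi(z)=0$. Therefore
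$$\|z\|-\varepsilon<\|u\|=\re\phi(z)+\re\phi(m)<\varepsilon.$$
Since $\varepsilon$ was arbitrary, $z=0$.
\end{proof}

Multiplying by $i$ we obtain:

\begin{corollary}\label{c hermitian}
Every 2-local hermitian operator on a complex Banach space is a bounded linear hermitian operator.$\hfill\Box$
\end{corollary}

Theorem \ref{t hermitian} can replace Corollary \ref{c linear} in the proofs of Corollary \ref{c real} and of the 2-local case of Corollary \ref{c complex}. In this way the linearity statements of \cite{KOPR,HKPR}, and the solution of Problem \ref{p type I}, are obtained without any structure theory. The theorem also applies outside the category of JB$^*$-triples. For example, let $X$ be a noncommutative $L^p$-space, $1\leq p\leq\infty$, over a von Neumann algebra $N$. The operators $x\mapsto ax+xb$, with $a,b\in N$ skew-adjoint, are skew-hermitian on $X$. Hence any map on $X$ which agrees with one of them at each pair of points is linear.\smallskip

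The proof of Theorem \ref{t hermitian} needs $T_w-T_0$ to vanish at $u$, and the weak-2-local hypothesis does not provide this. We have not been able to decide the following question, to which Corollary \ref{c complex} gives a positive answer for JB$^*$-triples.

\begin{problem}
Is every weak-2-local hermitian operator on a complex Banach space linear?
\end{problem}

\end{document}
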